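\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\PCat}{\mathbf{PCat}}
\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\Pol}{\mathbf{Pol}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Polygraphs for precategories are presheaves:\\a proof through homs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A precategory is a higher category whose compositions are strictly associative
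  and unital, but obey no interchange law. Forest and Mimram, and independently
  Araújo, proved that the polygraphs for these structures form a presheaf
  category. Both proofs establish normal forms for formal composites and then use
  them to build the shapes of cells. We give a short and self-contained proof
  which never considers formal composites. It rests on one observation: freely
  adjoining cells to a precategory can be done separately in each hom, one
  dimension lower. The cells of a free precategory are therefore obtained from its
  generators by pullbacks and coproducts, and the theorem follows by Artin gluing.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{Polygraphs and their shapes.}
A \emph{polygraph}, or \emph{computad}, is a system of generators for a higher
category, in which the source and target of each generator are composites of
generators of lower dimension. The notion is due to Street~\cite{street76} and
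Burroni~\cite{burroni} for strict categories, and Batanin~\cite{batanin98}
extended it to other globular structures. One would like to describe a polygraph
by listing its generators of each possible shape, together with their faces, that
is, as a presheaf on a category of shapes. For strict categories this is
impossible from dimension~$3$ on~\cite{cj04,mz}, because the interchange law makes
certain $2$-cells commute.

\paragraph{The case of precategories.}
Dropping the interchange law leads to \emph{precategories}, which extend Street's
sesquicategories~\cite{street96} to all dimensions. Forest and
Mimram~\cite{fm-free} and, independently, Araújo~\cite{araujo-computads} showed
that the obstruction then disappears: polygraphs for precategories form a presheaf
category, and the elements of the presheaf attached to a polygraph are its
generators.

Both proofs begin with a normal form theorem for the cells of free precategories.
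Forest and Mimram take it from~\cite{fm-gray}, where it is obtained from a
terminating and confluent rewriting system on formal composites. They deduce that
composition is cancellative and that free functors are Conduché, study supports of
cells, construct polyplexes and prove their uniqueness by a mutual induction, and
conclude with a criterion of Makkai~\cite{makkai}. Araújo proves the normal form
theorem by working with labelled trees. His second half is more direct: he uses
normal forms to construct a universal polygraph for each shape of composite, and
shows that the resulting nerve is an equivalence.

\paragraph{A proof through homs.}
In this article, we replace all of this syntactic analysis by one universal
property. An $(n{+}1)$-precategory is a category whose hom functor is lifted to
$n$-precategories. The only link between different homs is thus whiskering by
$1$-cells, and any functorial construction on the homs preserves this link.
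Consequently, freely adjoining a set $X$ of $(n{+}1)$-cells to an
$n$-precategory~$C$ amounts to freely adjoining the whiskered cells
\[
  C_1\times_{C_0}X\times_{C_0}C_1
\]
to the homs of~$C$, which are $(n{-}1)$-precategories. After $n$ such steps, one
is left with the free category on a graph. Only pullbacks and coproducts occur
along the way, so the functor sending a polygraph to its set of $n$-cells is a
coproduct of representable functors. This is what is needed to add one more layer
to the category of shapes.

The proof uses only the definitions, the Yoneda lemma, the cocompleteness of
presheaf categories and the description of the free category on a graph. In
particular, it does not assume the normal form theorem, which comes out as a
by-product.

\paragraph{Related work.}
Several ingredients are known, and we reprove them in the form we need. The
description of precategories by a lifted hom functor is classical for
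sesquicategories~\cite{street96}. In general it is due to
Araújo~\cite{araujo-simple}, who credits Garner with the suggestion, and an
equivalent description by enrichment appears in~\cite{fm-gray}. Gluing along a
coproduct of representable functors is the method of Carboni and
Johnstone~\cite{cj95,cj04}, and Batanin~\cite{batanin02} and Henry~\cite{henry}
have given presheaf criteria for polygraphs in the same spirit. The result closest
to our main step is that of Benjamin and Markakis~\cite{bm}: the homs of a free
\emph{weak} $\omega$-category are free. They prove it by analysing indecomposable
cells in an inductive syntax. What is new here, to our knowledge, is the hom-wise
construction of free precategories in all dimensions, and its use in place of
normal forms.

\paragraph{Plan of the paper.}
Section~\ref{sec:precat} contains the definitions and the description of
precategories by their homs. Free extensions are computed in
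Section~\ref{sec:homs}. Section~\ref{sec:familial} deals with coproducts of
representable functors and gluing, and the theorem is proved in
Section~\ref{sec:presheaf}.

\section{Precategories, homs and polygraphs}
\label{sec:precat}

The definitions in this section are those of~\cite[Section~1]{fm-free}. Unless
stated otherwise, $n$ is a natural number and $\eps$ ranges over $\{-,+\}$.

\paragraph{Precategories.}
An \emph{$n$-globular set} $C$ consists of sets $C_0,\ldots,C_n$ of \emph{cells}
and of source and target maps $\partial^-,\partial^+\colon C_{k+1}\to C_k$ such
that $\partial^\eps\partial^-=\partial^\eps\partial^+$. For a cell $u$ of
dimension greater than~$i$, we write $\partial^-_iu$ and $\partial^+_iu$ for its
iterated source and target in~$C_i$. Two $k$-cells are \emph{parallel} if $k=0$ or
if they have the same source and the same target.

An \emph{$n$-precategory} is an $n$-globular set with an identity
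$\id_u\in C_{k+1}$ for each $u\in C_k$ with $k<n$, and a composite $u*_iv$, of
dimension $\max(\dim u,\dim v)$, whenever
\[
  \min(\dim u,\dim v)=i+1
  \qquad\text{and}\qquad
  \partial^+_iu=\partial^-_iv.
\]
The following axioms are required, for all suitably composable cells.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p1} $\partial^\eps\id_u=u$.
\item\label{p2} If $\dim u=\dim v$, then $u*_iv$ has source $\partial^-u$ and
  target $\partial^+v$. If $\dim u<\dim v$, then
  $\partial^\eps(u*_iv)=u*_i\partial^\eps v$, and symmetrically if
  $\dim u>\dim v$.
\item\label{p3} The cell $\id_u*_iv$ is $v$ if $\dim u=i$, and is $\id_{u*_iv}$ if
  $\dim u>i$; and symmetrically for $v*_i\id_u$.
\item\label{p4} $(u*_iv)*_iw=u*_i(v*_iw)$, where at most one of $u,v,w$ has
  dimension greater than $i+1$.
\item\label{p5} If $\dim u=i+1$ and $i<j$, then
  $u*_i(v*_jw)=(u*_iv)*_j(u*_iw)$; and symmetrically for $(v*_jw)*_iu$.
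\end{enumerate}
A \emph{prefunctor} is a map of globular sets which preserves identities and
composites, and $\PCat_n$ is the resulting category. Thus $0$-precategories are
sets and $1$-precategories are small categories. We write $C_{\le k}$ for the
$k$-precategory obtained from $C$ by discarding the cells of dimension greater
than~$k$, and we abbreviate $u*_0v$ to~$u\cdot v$.

\paragraph{Homs.}
Given $0$-cells $x,y$ of an $(n{+}1)$-precategory $C$, the \emph{hom} $C(x,y)$ is
the $n$-globular set whose $k$-cells are the $u\in C_{k+1}$ with
$\partial^-_0u=x$ and $\partial^+_0u=y$. The axioms can then be regrouped as
follows (see~\cite{araujo-simple}).

\begin{lem}
  \label{lem:hom}
  An $(n{+}1)$-precategory $C$ amounts to a small category $A$ together with a
  functor
  \[
    C(-,-)\colon A^\op\times A\to\PCat_n
  \]
  which is the hom functor of $A$ on $0$-cells. Here $A=C_{\le1}$, the composition
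  $*_i$ of $C(x,y)$ is the composition $*_{i+1}$ of $C$, and a pair of arrows
  $(f,h)$ acts by $u\mapsto f\cdot u\cdot h$. A prefunctor $C\to D$ amounts to a
  functor $F\colon C_{\le1}\to D_{\le1}$ together with prefunctors
  $C(x,y)\to D(Fx,Fy)$ which are natural in $(x,y)$ and are given by $F$ on
  $0$-cells.
\end{lem}
\begin{proof}
  We sort the instances of the axioms into three groups. Those involving only
  cells of dimension at most~$1$ say that $C_{\le1}$ is a category. Next, cells
  which are composable along some $i\ge1$ lie in the same hom, so the instances
  with $i\ge1$, together with \ref{p1} for $\dim u\ge1$, say that each hom is an
  $n$-precategory. The remaining instances have $i=0$ and involve a cell of
  dimension at least~$2$. Among these, \ref{p2}, \ref{p5} and the second clause of
  \ref{p3} say that, for every $1$-cell $f$, the maps $f\cdot-$ and $-\cdot f$ are
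  prefunctors between homs. The first clause of \ref{p3}, and \ref{p4} with the
  higher cell in each of its three positions, say that these left and right
  actions are unital, are associative and commute with each other. This means that
  they form a functor on $A^\op\times A$. Finally, a map of globular sets is a
  prefunctor exactly when it preserves the structure of $C_{\le1}$, the structure
  of each hom, and the two actions; the last condition is naturality.
\end{proof}

\paragraph{Extensions.}
For an $n$-precategory $C$, let $\Par(C)$ be the set of pairs of parallel
$n$-cells. An \emph{extension} $(C,X)$ consists of an $n$-precategory $C$, a set
$X$ and a map $(\partial^-,\partial^+)\colon X\to\Par(C)$. A morphism
$(C,X)\to(C',X')$ consists of a prefunctor $F\colon C\to C'$ and a map
$\phi\colon X\to X'$ such that $\partial^\eps\phi(g)=F(\partial^\eps g)$ for all
$g\in X$. This defines a category $\Ext_n$. The functor
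\[
  \PCat_{n+1}\to\Ext_n,\qquad D\mapsto(D_{\le n},D_{n+1})
\]
has a left adjoint $(C,X)\mapsto C[X]$, called the \emph{free extension}, and the
unit identifies $C[X]_{\le n}$ with~$C$. Both facts are proved in
Proposition~\ref{prop:homs} below.

\paragraph{Polygraphs.}
We define inductively the category $\Pol_n$ of \emph{$n$-polygraphs} and a functor
$(-)^*\colon\Pol_n\to\PCat_n$. A $0$-polygraph $P$ is a set $P_0$, and $P^*=P_0$.
An $(n{+}1)$-polygraph $P$ consists of an $n$-polygraph $P_{\le n}$, a set
$P_{n+1}$ of \emph{generators} and a map $P_{n+1}\to\Par(P_{\le n}^*)$. A morphism
consists of a morphism of $n$-polygraphs and a compatible map of generators. We
put
\[
  P^*=P_{\le n}^*[P_{n+1}].
\]
(In~\cite{fm-free}, $P^*$ is written as a pushout, whose universal property is
that of this free extension.) The category $\Pol_\omega$ is the limit of the
truncation functors $\Pol_{n+1}\to\Pol_n$. We write $P^*_k$ for the set of
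$k$-cells of~$P^*$.

\section{Homs of free extensions are free}
\label{sec:homs}

Let $(C,X)\in\Ext_n$ with $n\ge1$. Every $g\in X$ has a $0$-source $\partial^-_0g$
and a $0$-target $\partial^+_0g$, namely those shared by the parallel cells
$\partial^-g$ and $\partial^+g$. For $0$-cells $x,y$, let $X(x,y)$ be the set of
triples $(l,g,r)$ where $g\in X$ and where $l\colon x\to\partial^-_0g$ and
$r\colon\partial^+_0g\to y$ are $1$-cells of~$C$. We put
\[
  \partial^\eps(l,g,r)=l\cdot\partial^\eps g\cdot r.
\]
Since $l\cdot-\cdot r$ is a prefunctor, this makes $(C(x,y),X(x,y))$ an object of
$\Ext_{n-1}$. Write $\Omega C$ for the disjoint union of the precategories
$C(x,y)$ and $\Omega X$ for that of the sets $X(x,y)$, so that
\begin{equation}
  \label{eq:omega}
  (\Omega C)_k=C_{k+1}
  \qquad\text{and}\qquad
  \Omega X=C_1\times_{C_0}X\times_{C_0}C_1.
\end{equation}
Then $(C,X)\mapsto(\Omega C,\Omega X)$ is a functor $\Ext_n\to\Ext_{n-1}$. The
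next proposition is the only place where the absence of interchange matters.

\begin{prop}
  \label{prop:homs}
  For every $(C,X)\in\Ext_n$, the free extension $C[X]$ exists and satisfies
  $C[X]_{\le n}=C$. If $n=0$, it is the category of paths of the graph
  $X\rightrightarrows C_0$. If $n\ge1$, there is an isomorphism
  \[
    (\Omega C)[\Omega X]\cong\Omega(C[X]),
  \]
  natural in $(C,X)$, which is the identity on $\Omega C$ and sends $(l,g,r)$ to
  $l\cdot g\cdot r$.
\end{prop}
\begin{proof}
  We use induction on $n$. For $n=0$, this is the usual construction of the free
  category on a graph. Let $n\ge1$ and $A=C_{\le1}$.

  \emph{Construction.} Arrows $f\colon x'\to x$ and $h\colon y\to y'$ of $A$ act
  on $C(x,y)$ by $f\cdot-\cdot h$, and on $X(x,y)$ by
  $(l,g,r)\mapsto(f\cdot l,g,r\cdot h)$. These actions commute with
  $\partial^\eps$, so $(x,y)\mapsto(C(x,y),X(x,y))$ is a functor
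  $A^\op\times A\to\Ext_{n-1}$. Composing it with the free extension functor given
  by the induction hypothesis, we get a functor
  \[
    A^\op\times A\to\PCat_n,\qquad (x,y)\mapsto E(x,y)=C(x,y)[X(x,y)],
  \]
  whose truncation to dimension $n-1$ is $C(-,-)$. By Lemma~\ref{lem:hom}, it
  defines an $(n{+}1)$-precategory $E$ with $E_{\le n}=C$. We map $X$ to $E_{n+1}$
  by $g\mapsto(\id,g,\id)$, which respects sources and targets, and we still write
  $g$ for the image. By definition of the action, the cell $(l,g,r)$ of $E$ is then
  $l\cdot g\cdot r$.

  \emph{Universal property.} Let $D$ be an $(n{+}1)$-precategory and
  $(F,\phi)\colon(C,X)\to(D_{\le n},D_{n+1})$ a morphism of extensions. A
  prefunctor $G\colon E\to D$ extending $(F,\phi)$ must satisfy
  \begin{equation}
    \label{eq:G}
    G(l,g,r)=Fl\cdot\phi(g)\cdot Fr,
  \end{equation}
  so it is determined on each $E(x,y)$, and there is at most one. Conversely,
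  \[
    \partial^\eps(Fl\cdot\phi(g)\cdot Fr)
    =Fl\cdot F(\partial^\eps g)\cdot Fr
    =F(\partial^\eps(l,g,r)),
  \]
  so $F$ and formula~\eqref{eq:G} define prefunctors
  $G_{x,y}\colon E(x,y)\to D(Fx,Fy)$. These are natural in $(x,y)$. Indeed, the
  two prefunctors
  \[
    G_{x',y'}(f\cdot-\cdot h)
    \qquad\text{and}\qquad
    Ff\cdot G_{x,y}(-)\cdot Fh
  \]
  out of the free extension $E(x,y)$ agree on $C(x,y)$, because $F$ is a
  prefunctor, and both send $(l,g,r)$ to $F(f\cdot l)\cdot\phi(g)\cdot F(r\cdot h)$.
  By Lemma~\ref{lem:hom}, the $G_{x,y}$ form a prefunctor $E\to D$, which extends
  $(F,\phi)$. Hence $E=C[X]$.

  \emph{The isomorphism.} A prefunctor out of a disjoint union is a family of
  prefunctors out of the summands. Therefore
  $\Omega E=\bigsqcup_{x,y}C(x,y)[X(x,y)]$ has the universal property of
  $(\Omega C)[\Omega X]$, which gives the stated isomorphism. It is natural: for a
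  morphism of extensions $(F,\phi)$, both sides of the naturality square are $F$
  on $\Omega C$ and send $(l,g,r)$ to $Fl\cdot\phi(g)\cdot Fr$.
\end{proof}

\begin{rem}
  Applying the proposition $n$ times identifies the $(n{+}1)$-cells of $C[X]$ with
  the paths of the graph $\Omega^nX\rightrightarrows C_n$. An edge of this graph is
  a well-formed expression
  \[
    l_n*_{n-1}(\cdots*_1(l_1*_0g*_0r_1)*_1\cdots)*_{n-1}r_n
  \]
  with $g\in X$ and $l_k,r_k\in C_k$. This recovers the normal form theorem
  of~\cite{fm-gray}, which we will not need.
\end{rem}

\begin{rem}
  The analogue for strict categories is false, as noted in~\cite{bm}. Let $C$ be
  the terminal category and let $X$ have two elements. The only hom of the free
  strict $2$-category on $(C,X)$ is the commutative monoid $\N^2$, whereas
  $(\Omega C)[\Omega X]$ is the free monoid on two letters.
\end{rem}

\section{Familial functors and gluing}
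\label{sec:familial}

A functor $F\colon\cC\to\Set$ is \emph{familial}, or familially
representable~\cite{cj95}, when it is isomorphic to a coproduct
$\bigsqcup_{i\in I}\cC(B_i,-)$ indexed by a set~$I$.

\paragraph{Closure properties.}
Familial functors are stable under the operations met in
Section~\ref{sec:homs}.

\begin{lem}
  \label{lem:closure}
  If $\cC$ is cocomplete, then familial functors $\cC\to\Set$ are closed under
  coproducts and finite limits.
\end{lem}
\begin{proof}
  The case of coproducts is clear, and the terminal functor is represented by the
  initial object. It remains to treat a pullback $F\times_HG$. By the Yoneda
  lemma, each summand $\cC(B,-)$ of $F$ is sent into a single summand $\cC(K,-)$
  of $H$, by a map induced by a morphism $K\to B$; likewise for the summands
  $\cC(B',-)$ of~$G$. So $F\times_HG$ is the coproduct, over the pairs of summands
  of $F$ and $G$ sent into the same summand of $H$, of the functors
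  \[
    \cC(B,-)\times_{\cC(K,-)}\cC(B',-)\cong\cC(B\sqcup_KB',-).\qedhere
  \]
\end{proof}

\begin{prop}
  \label{prop:familial}
  Let $\cC$ be cocomplete and let $(C,X)\colon\cC\to\Ext_n$ be a functor. If the
  functors $C_0,\ldots,C_n,X\colon\cC\to\Set$ are familial, then so is
  $C[X]_{n+1}$.
\end{prop}
\begin{proof}
  We use induction on $n$, together with Proposition~\ref{prop:homs} and
  Lemma~\ref{lem:closure}. If $n=0$, then $C[X]_1$ is the functor of paths
  \[
    C_0\sqcup X\sqcup(X\times_{C_0}X)\sqcup(X\times_{C_0}X\times_{C_0}X)\sqcup\cdots,
  \]
  which is familial. If $n\ge1$, then $(\Omega C,\Omega X)\colon\cC\to\Ext_{n-1}$
  satisfies the hypothesis by~\eqref{eq:omega}. Hence
  $C[X]_{n+1}\cong(\Omega C)[\Omega X]_n$ is familial.
\end{proof}

\paragraph{Gluing.}
The \emph{Artin gluing} $\Gl(F)$ of a functor $F\colon\cC\to\Set$ is the comma
category whose objects are the triples $(P,X,d)$ with $P\in\cC$, $X$ a set and
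$d\colon X\to F(P)$. By definition, $\Pol_{n+1}$ is the gluing of the functor
$P\mapsto\Par(P^*)$ on $\Pol_n$. We write $\widehat S$ for the category of
presheaves on a small category~$S$. The following lemma is due to Carboni and
Johnstone~\cite{cj95}; we spell out (a) and (b) for the passage to dimension~$\omega$.

\begin{lem}
  \label{lem:gluing}
  Let $N\colon\cC\to\widehat S$ be an equivalence and let
  $F\cong\bigsqcup_{i\in I}\cC(B_i,-)$. There are a small category $S'$, which
  contains $S$ as a full subcategory and has $I$ as its set of further objects,
  and an equivalence $N'\colon\Gl(F)\to\widehat{S'}$, such that:
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $N'(P,X,d)|_S=N(P)$ and $\bigsqcup_{i\in I}N'(P,X,d)(i)\cong X$, naturally
    in $(P,X,d)$;
  \item for $P\in\cC$ and $Y\in\widehat{S'}$, every isomorphism $N(P)\to Y|_S$
    extends to an isomorphism $N'(P,X,d)\to Y$, for some $X$ and $d$.
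  \end{enumerate}
\end{lem}
\begin{proof}
  For $c\in S$ and $i\in I$, put $S'(c,i)=N(B_i)(c)$. Composition with the arrows
  of $S$ is given by the presheaf structure of $N(B_i)$, and the only other new
  arrows are identities. A presheaf $Y$ on $S'$ then amounts to a presheaf $Y|_S$
  on $S$, sets $Y(i)$, and maps
  \[
    Y(i)\to\widehat S(N(B_i),Y|_S).
  \]
  On the other hand, splitting $X$ according to the summands of $F(P)$, an object
  of $\Gl(F)$ amounts to an object $P$ of $\cC$, sets $X_i$, and maps
  \[
    X_i\to\cC(B_i,P).
  \]
  In both cases, a morphism consists of a morphism between the first components
  and functions between the sets, commuting with the displayed maps. Applying $N$
  turns the second kind of data into the first. This defines a functor $N'$ which
  satisfies (a), and which is fully faithful because $N$ is. Given an isomorphism
  $\theta\colon N(P)\to Y|_S$, take $X_i=Y(i)$ with the maps
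  \[
    Y(i)\to\widehat S(N(B_i),Y|_S)\cong\widehat S(N(B_i),N(P))\cong\cC(B_i,P).
  \]
  Then $\theta$ and the identities of the sets $Y(i)$ form the isomorphism
  required in~(b). As $N$ is essentially surjective, (b) shows that $N'$ is too.
\end{proof}

\section{The presheaf category of polygraphs}
\label{sec:presheaf}

For a polygraph $P$, let $|P|=\bigsqcup_kP_k$ be the set of all its generators,
and for a presheaf $Y$ on $S$, let $|Y|=\bigsqcup_{c\in S}Y(c)$.
Following~\cite{makkai,fm-free}, we say that $\Pol_n$ is a \emph{concrete presheaf
category} when there are a small category $S$, an equivalence
$N\colon\Pol_n\to\widehat S$ and a natural bijection $|N(P)|\cong|P|$. We can now
prove the main theorem of~\cite{fm-free}.

\begin{theo}
  \label{thm:main}
  For every $n\in\N\cup\{\omega\}$, the category $\Pol_n$ is a concrete presheaf
  category.
\end{theo}
\begin{proof}
  By induction on $n\in\N$, we construct a small category $S_n$ with set of objects
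  $I_0\sqcup\cdots\sqcup I_n$ and an equivalence
  $N_n\colon\Pol_n\to\widehat{S_n}$ such that, for every $k\le n$,
  \begin{enumerate}[label=(\roman*)]
  \item\label{h:gen} there is a natural bijection
    $P_k\cong\bigsqcup_{i\in I_k}N_n(P)(i)$;
  \item\label{h:cell} the functor $P\mapsto P^*_k$ is familial on $\Pol_n$.
  \end{enumerate}
  The equivalence shows in particular that $\Pol_n$ is cocomplete, and
  \ref{h:gen} gives the theorem for finite~$n$. For $n=0$, take $S_0$ to be the
  terminal category.

  Suppose the construction done for $n$. The set $\Par(P^*)$ is $P^*_0\times P^*_0$
  if $n=0$, and otherwise it is the pullback of
  $(\partial^-,\partial^+)\colon P^*_n\to P^*_{n-1}\times P^*_{n-1}$ along itself.
  By \ref{h:cell} and Lemma~\ref{lem:closure}, the functor $P\mapsto\Par(P^*)$ is
  familial, with some index set $I_{n+1}$. Its gluing is $\Pol_{n+1}$, so
  Lemma~\ref{lem:gluing} provides $S_{n+1}$ and $N_{n+1}$, and part (a) of that
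  lemma gives~\ref{h:gen}.

  We check \ref{h:cell} on $\Pol_{n+1}$. For $k\le n$, we have
  $P^*_k=(P_{\le n})^*_k$. This is familial in $P$, because truncation has a left
  adjoint, which adds an empty set of generators, and precomposition with a right
  adjoint preserves familial functors. The functor $P\mapsto P_{n+1}$ is familial
  by~\ref{h:gen}, because evaluation of presheaves at an object is representable
  and $N_{n+1}$ is an equivalence. Proposition~\ref{prop:familial}, applied to
  $P\mapsto(P^*_{\le n},P_{n+1})$, now shows that $P\mapsto P^*_{n+1}$ is familial.
  This completes the induction.

  For $n=\omega$, let $S$ be the union of the categories $S_n$, so that
  $\widehat S$ is the limit of the restriction functors
  $\widehat{S_{n+1}}\to\widehat{S_n}$. By Lemma~\ref{lem:gluing}(a), the functors
  $N_n$ commute with truncations and restrictions, and thus define a functor
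  $N\colon\Pol_\omega\to\widehat S$. It is fully faithful, since the hom-sets on
  both sides are the limits of those at finite levels. Given $Y\in\widehat S$,
  start from an isomorphism $N_0(P_0)\to Y|_{S_0}$ and apply
  Lemma~\ref{lem:gluing}(b) repeatedly. This produces an $\omega$-polygraph $P$ and
  compatible isomorphisms $N_n(P_{\le n})\to Y|_{S_n}$, that is, an isomorphism
  $N(P)\to Y$. So $N$ is an equivalence. The bijections~\ref{h:gen}, for all
  $k\in\N$, assemble into a natural bijection $|N(P)|\cong|P|$.
\end{proof}

\begin{example}
  The functor $P\mapsto P_0\times P_0$ on $\Pol_0$ is represented by a two-element
  set, so $S_1$ consists of two parallel arrows and $\widehat{S_1}$ is the category
  of graphs. A pair of parallel paths in a graph has a pair of lengths $(p,q)$.
  Hence $I_2=\N\times\N$, and $B_{(p,q)}$ is the graph made of two paths of lengths
  $p$ and $q$ glued at their endpoints.
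\end{example}

\begin{rem}
  Every non-identity arrow of $S$ goes from some $I_k$ to some $I_l$ with $k<l$,
  so $S$ is a direct category. Applying~\ref{h:gen} to the terminal polygraph
  identifies $I_k$ with its set of $k$-generators. The polygraphs corresponding to
  representable presheaves are the \emph{plexes} of~\cite{fm-free}, and
  \ref{h:cell} is the familial representability of cells which is obtained there
  from \emph{polyplexes}.
\end{rem}

\end{document}
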